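\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\H{\mathcal H}
\def\ptp{\mathbin{\widehat{\otimes}}}
\def\iso{\cong}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}
\title[Additivity of weak bidimension]{A short proof of the additivity of
weak bidimension for tensor products of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Lykova's theorem that
\[
db_w(\A\ptp\B)=db_w\A+db_w\B
\]
for non-zero Banach algebras $\A$ and $\B$ with bounded approximate
identities. Both inequalities are read off from one double complex of
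multilinear forms: the upper bound by a diagram chase, and the lower bound
by tensoring approximate cycles. No flat or injective modules, resolutions
or derived functors are used.

\noindent 2020 {\it Mathematics Subject Classification:}
Primary 46M18; Secondary 46H25, 16E40.
\end{abstract}

\keywords{Hochschild cohomology, weak bidimension, amenability, projective
tensor product, bounded approximate identity.}

\maketitle

\section{INTRODUCTION}

Hochschild cohomology with dual coefficients measures how far a Banach
algebra is from being amenable. Amenability itself is the vanishing of all
such groups in degree one, and B.~E.~Johnson showed that it is preserved by
projective tensor products \cite[Proposition 5.4]{Jo}. Vanishing in higher
degrees was studied by E.~G.~Effros and A.~Kishimoto \cite{EK} and by
A.~L.~T.~Paterson \cite{Pa}, among others. It is recorded by the
{\it weak bidimension} \cite{Sel95}
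\[
db_w\A=\inf\{n\ge0:\ \H^{n+1}(\A,X^*)=0
\text{ for every Banach $\A$-bimodule }X\},
\]
where $\inf\emptyset=\infty$. This note concerns the formula
\begin{equation}\label{main}
db_w(\A\ptp\B)=db_w\A+db_w\B
\end{equation}
for non-zero Banach algebras with bounded approximate identities (b.a.i.).

Formula \eqref{main} was announced by Yu.~V.~Selivanov
\cite[Remark 4]{Sel96}, who proved the unital case in 2002; see the account
in \cite[Section 1]{Ly}. The general case is due to Z.~A.~Lykova
\cite[Theorem 4.14]{Ly}. She shows that weak admissibility of complexes and
flatness of essential bimodules pass to tensor products, characterizes
$db_w$ by means of flat pseudo-resolutions, and then examines the last map
of a pseudo-resolution of minimal length. The values $0$ and $\infty$ need a
separate argument. The abstract of a recent paper of Selivanov \cite{SelNew}
also reports a proof of an additivity formula for $db_w$. We have not seen
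the text of that paper, and make no comparison with it.

In Theorem \ref{additivity} we prove \eqref{main} directly from the
Hochschild complex. For an essential $\A\ptp\B$-bimodule $Z$, the groups
$\H^n(\A\ptp\B,Z^*)$ are computed by the double complex
\[
\bigl(Z\ptp\A^{\ptp p}\ptp\B^{\ptp q}\bigr)^*\qquad(p,q\ge0).
\]
The upper bound holds because the cocycles of $\A$ in any fixed degree form
a {\it dual} $\B$-bimodule, to which the hypothesis on $\B$ applies. The
lower bound holds because non-zero cohomology is always detected by bounded
approximate cycles, and these can be tensored. This works in every degree,
so the values $0$ and $\infty$ are not exceptional. It also gives a more
precise statement (Proposition \ref{lower}): for essential bimodules $X$
and $Y$,
\[
\H^m(\A,X^*)\ne0,\ \ \H^r(\B,Y^*)\ne0
\ \Longrightarrow\ \H^{m+r}(\A\ptp\B,(X\ptp Y)^*)\ne0 .
\]
Apart from the definition of $\ptp$, we rely only on the Hahn--Banach, open
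mapping and closed range theorems and on the long exact cohomology sequence.

The individual devices are not new, although we prove all that we use. The
passage to essential bimodules, the reduction of dimension and the duality
behind Lemma \ref{approx} go back to Johnson \cite[Section 1]{Jo}. Homotopies
built from a b.a.i.\ along an ultrafilter appear in \cite{LW} and
\cite[Lemma 3.4]{Ly}. Lemma \ref{chase} is a standard truncation argument.
Proposition \ref{compare} is a form of the Eilenberg--Zilber theorem (see
\cite[Chapters VIII and X]{Mac}), and for $Z=X\ptp Y$ it is contained in
\cite[Theorem 5.1]{Ly}. We prove it by the usual dimension shifting; compare
the axiomatic method of I.~G.~Craw \cite{Cr}. The lower bound adapts
Selivanov's observation that failure of topological injectivity survives
tensor products \cite[Lemma 1]{Sel96}, on which \cite{Ly} also depends. Our
contribution is to apply these ideas to the standard complexes themselves,
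which makes the theory of flat pseudo-resolutions unnecessary.

\section{DEFINITIONS AND NOTATION}

All spaces are complex, all algebras are non-zero, and $\ptp$ is the
completed projective tensor product. We identify $(X\ptp E)^*$ with the space
of bounded operators from $E$ to $X^*$.

A {\it chain complex} $C$ consists of Banach spaces $C_n$, $n\ge0$, and
bounded operators $d:C_n\to C_{n-1}$ with $d^2=0$; here $C_{-1}=0$. The
dual complex $C^*$ has coboundary $f\mapsto f\circ d$. For a Banach
$\A$-bimodule $X$, the Hochschild complex $C(\A,X)$ has terms
$C_n(\A,X)=X\ptp\A^{\ptp n}$ and boundary
\begin{align*}
d(x\otimes a_1\otimes\dots\otimes a_n)
={}&xa_1\otimes a_2\otimes\dots\otimes a_n\\
&+\sum_{i=1}^{n-1}(-1)^i\,
x\otimes a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_n\\
&+(-1)^n\,a_nx\otimes a_1\otimes\dots\otimes a_{n-1}.
\end{align*}
Its dual is the usual complex of bounded multilinear maps from $\A$ to $X^*$,
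so $\H^n(\A,X^*)=H^n(C(\A,X)^*)$. We regard cohomology groups simply as
vector spaces.

Suppose that $\A$ has a two-sided b.a.i.\ $(e_\alpha)$. We write $\lim_U$
for the limit along a fixed ultrafilter refining the order filter of the
index set. A bimodule $X$ is {\it essential} if it equals
$\overline{\A X\A}$, the closed span of the products $axa'$. Equivalently,
$e_\alpha x\to x$ and $xe_\alpha\to x$ for every $x\in X$. In particular,
closed sub-bimodules of essential bimodules are essential. A right module is
essential if $xe_\alpha\to x$ for each of its elements $x$.

An exact sequence $0\to X'\to X\to X''\to0$ of Banach bimodules is
{\it weakly admissible} if its dual splits as a sequence of Banach spaces.
In that case
\begin{equation}\label{ses}
0\to(X''\ptp E)^*\to(X\ptp E)^*\to(X'\ptp E)^*\to0
\end{equation}
is exact for every Banach space $E$, as one sees by viewing its terms as
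spaces of operators on $E$. Taking $E=\A^{\ptp n}$ gives a short exact
sequence of cochain complexes, and hence a long exact sequence in cohomology.

\section{TWO LEMMAS ON COMPLEXES}

\begin{lemma}\label{approx}
Let $C$ be a chain complex and let $n\ge0$. Then $H^n(C^*)\ne0$ if and only
if there are bounded sequences of chains $c_k\in C_n$ and of cocycles
$f_k\in C_n^*$ such that $f_k(c_k)=1$ and $\|dc_k\|\to0$.
\end{lemma}

\begin{proof}
Suppose that $H^n(C^*)=0$. By the open mapping theorem, any bounded sequence
of cocycles has the form $f_k=g_k\circ d$ with $(g_k)$ bounded. Hence
$f_k(c_k)=g_k(dc_k)\to0$ whenever $\|dc_k\|\to0$.

Suppose that $H^n(C^*)\ne0$, and put $N=\overline{dC_{n+1}}$. The
$n$-cocycles are the elements of $(C_n/N)^*$. If the operator
$C_n/N\to C_{n-1}$ induced by $d$ were bounded below, the Hahn--Banach
theorem would make every cocycle a coboundary. So there are unit vectors
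$c_k+N$ with $\|dc_k\|\to0$. Choose the representatives with $\|c_k\|\le2$,
and choose $f_k\in(C_n/N)^*$ of norm one with $f_k(c_k)=1$.
\end{proof}

Let $(E^{p,q})_{p,q\ge0}$ be a double complex of vector spaces with commuting
differentials $\delta':E^{p,q}\to E^{p+1,q}$ along the rows and
$\delta'':E^{p,q}\to E^{p,q+1}$ along the columns. Its total complex has
differential $\delta=\delta'+(-1)^p\delta''$ on $E^{p,q}$.

\begin{lemma}\label{chase}
Let $m,r\ge0$, and let $K$ be the subcomplex $\Ker\delta'$ of the column
$E^{m,\bullet}$. Suppose that

{\rm (i)} every row is exact in degrees greater than $m$;

{\rm (ii)} $K$ and the columns $E^{p,\bullet}$ with $p<m$ are exact in
degrees greater than $r$.

\noindent Then the total complex is exact in degrees greater than $m+r$.
\end{lemma}

\begin{proof}
Let $f=\sum_p f_p$, with $f_p\in E^{p,n-p}$, be a cocycle of degree $n>m+r$.
We remove its components by subtracting coboundaries.

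If $p$ is the largest index with $f_p\ne0$, then $\delta'f_p=0$. When $p>m$,
(i) gives $f_p=\delta'g$, and replacing $f$ by $f-\delta g$ removes $f_p$
and otherwise changes only $f_{p-1}$. So we may assume that $f_p=0$ for $p>m$.

If $p$ is the smallest index with $f_p\ne0$, then $\delta''f_p=0$. When
$p<m$, (ii) gives $f_p=\delta''g$, and replacing $f$ by $f-(-1)^p\delta g$
removes $f_p$ and otherwise changes only $f_{p+1}$. So we may assume that
$f=f_m$.

Now $f$ is a cocycle of $K$ of degree $n-m>r$. Thus $f=\delta''g$ for some
$g$ with $\delta'g=0$, and $f=(-1)^m\delta g$.
\end{proof}

\section{WEAK BIDIMENSION AND ESSENTIAL BIMODULES}

In this section $\A$ is a Banach algebra with a b.a.i.\ $(e_\alpha)$. For a
right Banach $\A$-module $M$, we make $\A\ptp M$ a bimodule by letting $\A$
act on the first factor from the left and on $M$ from the right.

\begin{lemma}\label{acyclic}
{\rm (i)} If the left or the right action of $\A$ on a Banach bimodule $X$
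is zero, then $\H^n(\A,X^*)=0$ for $n\ge1$.

{\rm (ii)} Let $M$ be an essential right Banach $\A$-module, and define
$\mu:\A\ptp M\to M$ by $\mu(a\otimes x)=xa$. Then $\H^n(\A,(\A\ptp M)^*)=0$
for $n\ge1$, and $g\mapsto g\circ\mu$ is a bijection from $M^*$ onto
$\H^0(\A,(\A\ptp M)^*)$.
\end{lemma}

\begin{proof}
(i) Passing to the opposite algebra if necessary, assume that the left
action is zero. For $c\in C_n(\A,X)$ with $n\ge1$,
\[
d(c\otimes e_\alpha)=dc\otimes e_\alpha+(-1)^n\,ce_\alpha,
\]
where $ce_\alpha$ is formed by multiplying the last factor, so that
$ce_\alpha\to c$. Given an $n$-cocycle $f$, define a bounded functional on
$C_{n-1}(\A,X)$ by $g(w)=\lim_U f(w\otimes e_\alpha)$. Applying $f$ to the
displayed identity and taking the limit gives $f=(-1)^{n+1}g\circ d$.

(ii) Give $M$ the zero left action. The maps
\[
(a\otimes x)\otimes a_1\otimes\dots\otimes a_n\mapsto
x\otimes a_1\otimes\dots\otimes a_n\otimes a
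\]
identify $C_n(\A,\A\ptp M)$ with $C_{n+1}(\A,M)$. They commute with $d$ for
$n\ge1$, and they turn $\mu$ into $d:C_1(\A,M)\to C_0(\A,M)$. So (i) gives
the vanishing, and shows that the $0$-cocycles are exactly the functionals
$g\circ\mu$. Since $\mu$ has dense range, $g$ is unique.
\end{proof}

\begin{lemma}\label{shift}
Let $X$ be an essential Banach $\A$-bimodule, and let $\Omega X$ be the
kernel of $\pi:\A\ptp X\to X$, $a\otimes x\mapsto ax$. Then
\[
0\to\Omega X\to\A\ptp X\xrightarrow{\ \pi\ }X\to0
\]
is a weakly admissible sequence of essential bimodules.
\end{lemma}

\begin{proof}
The map $\pi$ is a bimodule morphism, and $\A\ptp X$ is essential, hence so
is $\Omega X$. The formula $(\sigma f)(x)=\lim_U f(e_\alpha\otimes x)$
defines a bounded left inverse $\sigma$ of $\pi^*$. Therefore $\pi$ is
surjective and the dual sequence splits.
\end{proof}

\begin{proposition}\label{dimension}
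If $n>db_w\A$, then $\H^n(\A,X^*)=0$ for every Banach $\A$-bimodule $X$.
If $0\le n\le db_w\A$, then $\H^n(\A,X^*)\ne0$ for some essential Banach
$\A$-bimodule $X$.
\end{proposition}

\begin{proof}
Let $X$ be any Banach bimodule, and let $L$ be the closed span of $\A X$.
The formula $\tilde g(x)=\lim_U g(e_\alpha x)$ gives a bounded linear
extension operator $L^*\to X^*$, so $0\to L\to X\to X/L\to0$ is weakly
admissible. The left action on $X/L$ is zero. By Lemma \ref{acyclic}(i) and
the long exact sequence, $\H^n(\A,X^*)\iso\H^n(\A,L^*)$ for $n\ge1$. The same
argument on the right, applied to $L$, yields
\begin{equation}\label{ess}
\H^n(\A,X^*)\iso\H^n(\A,(\overline{\A X\A})^*)\qquad(n\ge1),
\end{equation}
and $\overline{\A X\A}$ is essential.

Let $S$ be the set of $n\ge0$ such that $\H^n(\A,X^*)\ne0$ for some essential
$X$. By Lemma \ref{acyclic}(ii), $\H^0(\A,(\A\ptp\A)^*)\iso\A^*\ne0$, so
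$0\in S$. For essential $X$, Lemmas \ref{acyclic}(ii) and \ref{shift} give
$\H^{n+1}(\A,X^*)\iso\H^n(\A,(\Omega X)^*)$ when $n\ge1$. Thus $n+1\in S$
implies $n\in S$. By \eqref{ess}, $db_w\A=\inf\{n\ge0:n+1\notin S\}$, so $S$
consists of the integers $n$ with $0\le n\le db_w\A$. This gives the second
assertion, and the first follows from \eqref{ess}.
\end{proof}

\section{WEAK BIDIMENSION OF TENSOR PRODUCTS}

Let $\A$ and $\B$ have b.a.i.\ $(e_\alpha)$ and $(e'_\beta)$, and put
$\D=\A\ptp\B$. Then $(e_\alpha\otimes e'_\beta)$ is a b.a.i.\ for $\D$. For
an essential Banach $\D$-bimodule $Z$, define
\begin{equation}\label{actions}
az=\lim_\beta\,(a\otimes e'_\beta)z,\qquad
bz=\lim_\alpha\,(e_\alpha\otimes b)z\qquad(a\in\A,\ b\in\B,\ z\in Z),
\end{equation}
and define $za$ and $zb$ similarly. These limits exist because the operators
involved are uniformly bounded and converge on the elements $uzv$, with $u$
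and $v$ elementary tensors, which span a dense subspace. Checking on the same
elements shows that $Z$ is an essential bimodule over both $\A$ and $\B$,
that the actions of $\A$ commute with those of $\B$, and that
$(a\otimes b)z=a(bz)$ and $z(a\otimes b)=(za)b$. Morphisms of essential
$\D$-bimodules preserve these actions.

Put
\[
T_{p,q}(Z)=Z\ptp\A^{\ptp p}\ptp\B^{\ptp q}.
\]
This space is both $C_p(\A,Z\ptp\B^{\ptp q})$ and
$C_q(\B,Z\ptp\A^{\ptp p})$, where the algebras act on the factor $Z$ only.
The two Hochschild boundaries $d'$ and $d''$ commute. Let $T(Z)$ be the chain
complex with terms $\bigoplus_{p+q=n}T_{p,q}(Z)$ and boundary
$d'+(-1)^pd''$. Then $T(Z)^*$ is the total complex of the double complex
$(T_{p,q}(Z)^*)$, whose rows are Hochschild cochain complexes of $\A$ and
whose columns are Hochschild cochain complexes of $\B$.

\begin{proposition}\label{compare}
For every essential Banach $\D$-bimodule $Z$ and every $n\ge0$,
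\[
\H^n(\D,Z^*)\iso H^n(T(Z)^*).
\]
\end{proposition}

\begin{proof}
In degree $0$ the two sides are the same subspace of $Z^*$. Indeed, by
\eqref{actions} and the identities following it, a functional annihilates all
$uz-zu$ with $u\in\D$ if and only if it annihilates all $az-za$ and all
$bz-zb$.

Next we show that both sides vanish in positive degrees for the bimodule
$F=\D\ptp Z$. For the left side this is Lemma \ref{acyclic}(ii), applied to
$\D$. For the right side, note that row $q$ of the double complex is
$C(\A,\A\ptp M_q)^*$, where $M_q=C_q(\B,\B\ptp Z)$ is an essential right
$\A$-module through the factor $Z$. By Lemma \ref{acyclic}(ii), this row is
exact in positive degrees, and $\mu$ identifies its space of $0$-cocycles
with $M_q^*$. These identifications commute with the column differentials,
since they are induced by the $\B$-bimodule morphism
\[
F\to\B\ptp Z,\qquad a\otimes b\otimes z\mapsto b\otimes za.
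\]
So the $0$-cocycles of the rows form the complex $C(\B,\B\ptp Z)^*$, which is
exact in positive degrees by Lemma \ref{acyclic}(ii), applied to $\B$.
Lemma \ref{chase} with $m=r=0$ now gives $H^n(T(F)^*)=0$ for $n\ge1$.

Finally, let $h^n(Z)$ denote either side of the asserted isomorphism, and
take the sequence $0\to\Omega Z\to F\to Z\to0$ of Lemma \ref{shift} for $\D$.
By \eqref{ses} it induces a long exact sequence for $h^n$ in both cases.
Since $h^n(F)=0$ for $n\ge1$,
\[
h^1(Z)\iso\Coker\bigl(h^0(F)\to h^0(\Omega Z)\bigr),\qquad
h^{n+1}(Z)\iso h^n(\Omega Z)\quad(n\ge1).
\]
In both cases the map $h^0(F)\to h^0(\Omega Z)$ is restriction of
functionals, between the same two spaces. This settles degree $1$. As
$\Omega Z$ is essential, the higher degrees follow by induction on $n$, for
all $Z$ at once.
\end{proof}

\begin{proposition}\label{lower}
Let $X$ and $Y$ be essential Banach bimodules over $\A$ and $\B$
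respectively, and let $m,r\ge0$. If $\H^m(\A,X^*)\ne0$ and
$\H^r(\B,Y^*)\ne0$, then $\H^{m+r}(\D,(X\ptp Y)^*)\ne0$.
\end{proposition}

\begin{proof}
The $\D$-bimodule $Z=X\ptp Y$ is essential, and
$T_{p,q}(Z)=C_p(\A,X)\ptp C_q(\B,Y)$ with $d'=d\otimes1$ and
$d''=1\otimes d$. Use Lemma \ref{approx} to choose $c_k,f_k$ for $C(\A,X)$ in
degree $m$, and $c'_k,f'_k$ for $C(\B,Y)$ in degree $r$. The functional
$f_k\otimes f'_k$ on $T_{m,r}(Z)$, extended by zero on the other summands,
is a cocycle of $T(Z)^*$. The sequences $(f_k\otimes f'_k)$ and
$(c_k\otimes c'_k)$ are bounded, and
\[
(f_k\otimes f'_k)(c_k\otimes c'_k)=1,\qquad
d(c_k\otimes c'_k)=dc_k\otimes c'_k+(-1)^mc_k\otimes dc'_k\to0 .
\]
By Lemma \ref{approx}, $H^{m+r}(T(Z)^*)\ne0$. Now apply
Proposition \ref{compare}.
\end{proof}

\begin{theorem}[Lykova]\label{additivity}
For any non-zero Banach algebras $\A$ and $\B$ with bounded approximate
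identities, the equality
\[
db_w(\A\ptp\B)=db_w\A+db_w\B
\]
holds in $\{0,1,2,\dots,\infty\}$.
\end{theorem}

\begin{proof}
By Propositions \ref{dimension} and \ref{lower}, $db_w\D\ge m+r$ for all
integers $0\le m\le db_w\A$ and $0\le r\le db_w\B$. Hence
$db_w\D\ge db_w\A+db_w\B$.

For the reverse inequality we may suppose that $m=db_w\A$ and $r=db_w\B$ are
finite. Let $Z$ be an essential Banach $\D$-bimodule. By
Proposition \ref{dimension}, the rows of $(T_{p,q}(Z)^*)$ are exact in
degrees greater than $m$, and its columns are exact in degrees greater than
$r$. To apply Lemma \ref{chase}, it remains to consider the subcomplex
$K=\Ker\delta'$ of column $m$.

The boundary maps of $C(\A,Z)$ are morphisms of $\B$-bimodules, so
\[
W=C_m(\A,Z)\big/\,\overline{dC_{m+1}(\A,Z)}
\]
is a Banach $\B$-bimodule. An element of $T_{m,q}(Z)^*$ is a bounded operator
from $\B^{\ptp q}$ to $C_m(\A,Z)^*$. It lies in $K$ exactly when its values
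annihilate $dC_{m+1}(\A,Z)$, that is, when they belong to $W^*$. Therefore
$K=C(\B,W)^*$, which is exact in degrees greater than $r$ by
Proposition \ref{dimension}.

Lemma \ref{chase} and Proposition \ref{compare} give
$\H^{m+r+1}(\D,Z^*)=0$ for every essential $Z$. By
Proposition \ref{dimension}, $db_w\D\le m+r$.
\end{proof}

\begin{remark}
{\rm The hypotheses cannot be dropped. If $\A=0$, the left side of
\eqref{main} is $0$ whatever $\B$ may be, so the exclusion of the zero algebra
is implicit in every statement of the formula. One-sided bounded approximate
identities do not suffice, by \cite[Theorem 4.15]{Ly}. The proof above uses
both sides in \eqref{ess} and in the construction of the four actions on $Z$.}
\end{remark}

\end{document}
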